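\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,slashed,mathrsfs,a4wide,enumerate}
\newcommand{\dirac}{\mathscr{D}}
\renewcommand{\SS}{\mathscr{S}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\un}{\mathrm{un}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\dV}{\,\mathrm{dV}}
\newcommand{\dA}{\,\mathrm{dA}}
\newcommand{\bxi}{\pmb{\xi}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rg}{rg}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dive}{div}
\newtheorem{theorem}{Theorem}[section]
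\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Lorentzian index theory for general boundary conditions]{Lorentzian Index Theory without Product Structure and for General Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{primary: 58J20, 58J45; secondary: 58J32, 58J40, 37D20}
\keywords{Dirac-type operator, globally hyperbolic manifold, pseudolocal boundary conditions, Hadamard coefficients, transgression, exponential dichotomy}

\begin{document}

\begin{abstract}
We prove the Atiyah-Patodi-Singer index formula for an arbitrary odd Dirac-type operator on a compact globally hyperbolic spacetime with spacelike Cauchy boundary. Neither selfadjointness nor product structure near the boundary is assumed, and the additional boundary term is given explicitly by Hadamard coefficients. We then determine all pseudolocal boundary conditions for which the operator is Fredholm on finite energy spaces. Unless the light rays reflected between the two boundary components close up in open families, the condition is an exponential dichotomy along these rays. For every problem with such a dichotomy we compute the index.
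\end{abstract}

\maketitle

\section*{Introduction}

For a Dirac-type operator on a compact Riemannian manifold with boundary, the index problem is well understood. Atiyah, Patodi, and Singer \cite{APS} solved it for spectral boundary conditions when all structures are products near the boundary. Gilkey \cite{Gi} and Grubb \cite{Gr} removed the product assumption, at the price of a local boundary integral. Whether a general pseudodifferential projection on the boundary defines a well-posed problem is decided pointwise by its principal symbol \cite{Se}.
\smallskip

The Lorentzian theory began with the discovery by B\"ar and Strohmaier \cite{BS1} that the twisted spinorial Dirac operator, although hyperbolic, is Fredholm under APS conditions on two compact Cauchy hypersurfaces. In \cite{BS2} they used Feynman propagators to treat all odd Dirac-type operators in even dimensions, including those with nonselfadjoint boundary operators, and expressed the index by $\xi$-invariants and Hadamard coefficients. That theorem requires product structure near the boundary. Other work deals with noncompact Cauchy hypersurfaces \cite{Br,Da}, abstract selfadjoint families \cite{DR}, infinite time intervals \cite{SW,Am}, and group actions \cite{IR}. The formulas in \cite{BS1,IR} do allow nonproduct boundaries, but they concern twisted spinorial operators, where the boundary term comes from Chern-Weil theory.
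\smallskip

Less is known about other boundary conditions. B\"ar and Hannes \cite{BH} showed for the spinorial operator that APS conditions may be deformed to graphs of compact or sufficiently small operators. They also showed by example that conditions which are admissible in the Riemannian case can fail to be Fredholm.
\smallskip

In this paper two restrictions are removed from the index theorem of \cite{BS2}.
\smallskip

(1) No product structure is needed. The boundary operators may be arbitrary differential operators with the correct principal symbol, and the dimension may have either parity. Theorem~\ref{thm:APS} reads as follows.

\begin{theorem*}
Let $X$ be a compact globally hyperbolic manifold of dimension $n\ge2$ with spacelike Cauchy boundary $\Sigma_-\sqcup\Sigma_+$. Let $\dirac=\begin{pmatrix}0&\dirac_R\\ \dirac_L&0\end{pmatrix}$ be any odd Dirac-type operator and let $A_\pm$ be any adapted boundary operators. Then $\dirac_L\colon C^\infty_\APS(X;\SS_L)\to C^\infty(X;\SS_R)$ is Fredholm. For $n=2m$ its index is
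$$
\bxi(A_+)-\bxi(A_-)+\int_X\frac{\tr V_{m}(\dirac_L\dirac_R)-\tr V_{m}(\dirac_R\dirac_L)}{\rmi\,(4\pi)^m\,m!}\dV+\int_{\Sigma_+}\tau_+-\int_{\Sigma_-}\tau_- ,
$$
where $V_m$ is the $m$-th Hadamard coefficient and $\tau_\pm$ are the local densities \eqref{eq:tau}. For odd $n$ the index is $\bxi(A_+)-\bxi(A_-)$.
\end{theorem*}

In the product case $\tau_\pm=0$, and we obtain a new proof of the index formula of \cite{BS2}. The factor $\rmi$ in the denominator is absent from the formula displayed in the arXiv version of that paper. Example~\ref{ex:circle} confirms our normalization.
\smallskip

(2) We allow all pseudolocal boundary conditions, that is, conditions $u|_{\Sigma_\pm}\in B_\pm$ where $B_\pm$ is the range of a pseudodifferential projection. In contrast to the elliptic case, the Fredholm property is not decided pointwise. Light rays zigzag between $\Sigma_-$ and $\Sigma_+$, which defines a diffeomorphism $\rho$ of $Y=S^*\partial X$. The symbol of the boundary condition relates the polarizations of consecutive rays and thus gives a linear recursion along each orbit. Let $Y_\per$ be the set of points near which some positive power of $\rho$ is the identity. Theorems~\ref{thm:Fredholm} and \ref{thm:general} say:

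\begin{theorem*}
Let $X$ and $\dirac$ be as above and let $B$ be a pseudolocal boundary condition. The resulting operator $\dirac_B$ on the finite energy space of order $s$ is Fredholm if and only if the recursion has an exponential dichotomy over $Y\setminus Y_\per$ and is nonresonant at each point of $Y_\per$.

If there is a dichotomy over all of $Y$, then its stable and unstable bundles determine the symbol \eqref{eq:K} of an elliptic operator $K_B$ on the Cauchy hypersurface, and
$$
\ind\dirac_B=\ind K_B=\bxi_\Delta(B_-)+\bxi_\Delta(B_+)-\tfrac12\res\big(K_B'[\log\Delta,K_B]\big).
$$
\end{theorem*}

Here $K_B'$ is a parametrix, $\Delta$ is an auxiliary Laplace-type operator, $\bxi_\Delta$ is a regularized trace, and the Wodzicki residue $\res$ is a local integral. The set $Y_\per$ is empty for all but countably many positions of $\Sigma_+$ in a foliation by Cauchy hypersurfaces (Lemma~\ref{lem:generic}). Whenever it is empty, the theorem describes every Fredholm pseudolocal problem and gives its index. If $Y_\per\ne\emptyset$ there can be further Fredholm problems. We characterize them but do not compute their index.
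\smallskip

Here are two consequences for $Y_\per=\emptyset$. In even dimensions every \emph{local} Fredholm boundary condition has index zero (Corollary~\ref{cor:local}). For the Weyl operator on a connected four-dimensional spacetime, every Fredholm pseudolocal condition is of retarded, advanced, Feynman, or anti-Feynman type, and its index follows from the first theorem (Corollary~\ref{cor:four}). We also show by example that the index of a fixed boundary condition can depend on the zero-order part of $\dirac$.
\smallskip

Several of the ideas we use come from elsewhere. The link between the Lorentzian index and spectral flow is from \cite{BS1,DR}. Wick rotation of the lapse function, which we apply only to a pointwise identity, is used analytically in \cite{Am}. That invertibility of a weighted shift operator amounts to hyperbolicity of a cocycle, and the use of crossed products to prove this, belong to the theory of functional operators, see Antonevich and Lebedev \cite{AL}. Operators built from quantized canonical transformations have been studied by Savin, Schrohe, and Sternin, see \cite{SaS} and the references there. Boltachev \cite{Bo}, working with Savin, obtained Fredholm conditions by reduction to the boundary for the scalar wave equation on an ultrastatic cylinder, with a Dirichlet condition at one end and a pseudodifferential condition at the other.
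\smallskip

Section~\ref{sec:setup} fixes the notation and defines the terms of the index formula. In Section~\ref{sec:U} we compute the evolution operator modulo compact operators, which leads to the Fredholm criterion in Section~\ref{sec:Fredholm}. Section~\ref{sec:trans} is about the variation of the index density and of the $\xi$-invariant. The index theorems and their corollaries follow in Section~\ref{sec:index}. The appendix supplies the facts on crossed products.

\section{The setup}\label{sec:setup}

Throughout, $(X,g)$ is the compact region between two disjoint smooth spacelike Cauchy hypersurfaces, $\Sigma_-$ in the past and $\Sigma_+$ in the future, of a globally hyperbolic manifold of dimension $n\geq2$. By \cite[Sec.~2]{IR} we may write
$$
X=[0,1]\times\Sigma,\qquad g=-N^2dt^2+h_t,\qquad N=1\text{ near }\partial X .
$$
The norm and the volume density of $h_t$ are denoted by $|\cdot|_t$ and $\mathrm{dA}_t$. Pseudodifferential operators are classical, and $\partial/\partial x^j$ has principal symbol $\rmi\xi_j$.

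\subsection{Dirac-type operators}
Let $\dirac$ be an odd Dirac-type operator on a complex vector bundle $\SS=\SS_L\oplus\SS_R$. Thus $\dirac$ is of first order, interchanges the summands, and satisfies $\sigma_\dirac(\zeta)^2=g(\zeta,\zeta)$. There is a unique connection $\nabla$ on $\SS_L$ for which $\dirac_R\dirac_L+\tr(\nabla\circ\nabla)$ has order zero \cite[Lemma~1.5.5]{BGP}. Parallel transport along the $t$-lines identifies $\SS_L$ with the pullback of a bundle $E\to\Sigma$. Let $\slashed n=-N\sigma_\dirac(dt)$ be Clifford multiplication by the future unit normal. The involution $\rmi\slashed n$ identifies $\SS_R$ with $\SS_L$. Then
\begin{equation}\label{eq:split}
\dirac=\begin{pmatrix}0&N^{-1}\partial_t-\rmi A_R(t)\\ N^{-1}\partial_t+\rmi A_L(t)&0\end{pmatrix},
\qquad \slashed n=-\rmi\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
By the Clifford relations, the first-order operators $A_L(t)$ and $A_R(t)$ on $\Sigma$ have the same principal symbol $a_t$, and $a_t(\xi)^2=|\xi|_t^2$. Conversely, all such data $(N,h,A_L,A_R)$ define an odd Dirac-type operator. \emph{Product structure} means that $N=1$ and that $h$ and $A_L=A_R$ are independent of $t$.

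\begin{definition}
\emph{Adapted boundary operators} are first-order differential operators $A_-$ and $A_+$ on $E$ with principal symbols $a_0$ and $a_1$, respectively.
\end{definition}

The pullback of $E$ to $S^*\Sigma=(T^*\Sigma\setminus0)/\R_+$ is again called $E$. It splits into the eigenbundles $E^>_t\oplus E^<_t$ of $a_t(\xi)$ for the eigenvalues $\pm|\xi|_t$.

\subsection{Boundary conditions}
Fix $s\in\R$ and write $H^s=H^s(\Sigma;E)$. The finite energy space is
$$
FE^s=\{u\in C^0([0,1];H^s)\mid \dirac_Lu\in L^2([0,1];H^s)\}.
$$
The system $\dirac_L$ is symmetrizable hyperbolic, so $u\mapsto(u(t),\dirac_Lu)$ is an isomorphism from $FE^s$ onto $H^s\oplus L^2([0,1];H^s)$ for each $t$, and likewise for smooth sections \cite[Ch.~IV]{Ta}. Let $U_t\colon u(0)\mapsto u(t)$ be the evolution operator of $\dirac_Lu=0$.

\begin{definition}
A \emph{pseudolocal boundary condition} is a space $B=B_-\oplus B_+$ where $B_\pm\subset H^s$ is the range of a pseudodifferential projection $P_\pm$ of order zero. It is \emph{local} if $P_\pm$ are bundle endomorphisms. We denote by $\dirac_B$ the operator
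$$
\dirac_L\colon\{u\in FE^s\mid u|_{\Sigma_\pm}\in B_\pm\}\to L^2([0,1];H^s).
$$
\end{definition}

We put $Q=(1-P_-)\oplus(1-P_+)$ and denote its principal symbol by $q=q_-\oplus q_+$. Then $b=\ker q$ is a subbundle of $E$ over $Y=Y_-\sqcup Y_+$, where $Y_\pm=S^*\Sigma_\pm$. The following reduction is as in \cite[Sec.~3]{BH}.

\begin{lemma}\label{lem:red}
The kernel and cokernel of $\dirac_B$ are isomorphic to those of
$$
\Phi\colon H^s\to\rg Q,\qquad \Phi u=Q(u,U_1u).
$$
The same holds for the restrictions of both operators to smooth sections.
\end{lemma}

\begin{proof}
The maps $u\mapsto\dirac_Lu$ and $u\mapsto Q(u|_{\partial X})$ are both surjective. For the second one use $u=(1-t)u^-+tu^+$ with $\dirac_Lu^\pm=0$. Hence the restriction of either map to the kernel of the other has the same kernel and cokernel as $u\mapsto(\dirac_Lu,Q(u|_{\partial X}))$.
\end{proof}

\subsection{APS conditions and the $\xi$-invariant}
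We recall the definitions from \cite[Secs.~2 and 4]{BS2}. Let $A$ be a Dirac-type operator on $\Sigma$, not necessarily selfadjoint. Its spectrum is discrete and lies in a horizontal strip. Let $p_0$ be the Riesz projection onto the generalized kernel. Choose a ray of minimal growth for $A^2+p_0$ and let $(A^2)^z=(A^2+p_0)^z(1-p_0)$. Then
$$
p_<(A)=\tfrac12\big(1-p_0-A(A^2)^{-1/2}\big),\qquad p_\ge(A)=1-p_<(A)
$$
are pseudodifferential projections whose symbols are the projections onto the negative and the positive eigenbundle. The function $\Tr(A(A^2)^{-(z+1)/2})$ extends meromorphically and is regular at $z=0$. Its value there is $\eta(A)$, and $\bxi(A)=\frac12(\eta(A)+\dim\rg p_0)$. The \emph{APS condition} is
$$
B_-=\rg p_<(A_-),\qquad B_+=\rg p_\ge(A_+).
$$
The same ray is always used for the projections and for $\bxi$.

\subsection{The local densities}
For a normally hyperbolic operator $P$ let $V_k(P)$ be the restriction to the diagonal of the $k$-th Hadamard coefficient, normalized as in \cite[Ch.~2]{BGP} and \cite{BS2}. We need two consequences of the transport equations, see \cite[App.~A]{BS2}.
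\begin{enumerate}[(H1)]
\item In local coordinates, $V_k(P)$ is a universal polynomial in $\det(g^{ij})^{-1}$ and the derivatives of the coefficients of $P$. For a Laplace-type operator $P$ the same polynomial, again denoted by $V_k(P)$, is $k!$ times the $k$-th heat coefficient.
\item If $\Delta$ is of Laplace type and independent of $t$, then $V_k(\partial_t^2+\Delta)=V_k(\Delta)$.
\end{enumerate}
For a first-order operator $L$ we put $V_k'(P;L)=\frac{d}{d\varepsilon}\big|_{\varepsilon=0}V_k(P+\varepsilon L)$.

Near $\Sigma_-$ and $\Sigma_+$ we use the Gaussian coordinate $r=t$ and $r=t-1$, respectively, and regard the data as functions of $r$. For $\lambda\in[0,1]$ let $\dirac_{\pm,\lambda}$ be the operator \eqref{eq:split} near $\Sigma_\pm$ with data
\begin{equation}\label{eq:path}
N=1,\qquad h(\lambda r),\qquad A_{L/R}(\lambda r)+(1-\lambda)\big(A_\pm-A_{L/R}(0)\big).
\end{equation}
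This path joins the product operator defined by $A_\pm$ to $\dirac$. For $n=2m$ we put $c_m=((4\pi)^mm!)^{-1}$, write $\str=\tr_{\SS_L}-\tr_{\SS_R}$, and define
\begin{align}
\alpha(\dirac)&=\rmi\,c_m\str V_m(\dirac^2)\dV,\label{eq:alpha}\\
\tau_\pm&=c_m\Big(\int_0^1\str\big(\slashed n\,V_m'(\dirac_{\pm,\lambda}^2;\partial_\lambda\dirac_{\pm,\lambda})\big)\big|_{\Sigma_\pm}d\lambda\Big)\dA.\label{eq:tau}
\end{align}
For odd $n$ we set $\alpha=0$ and $\tau_\pm=0$. The value of $\tau_\pm$ at a point depends only on finitely many derivatives of the coefficients of $\dirac$ and $A_\pm$ at that point. If $\dirac$ has product structure with boundary operators $A_\pm$, the paths are constant and $\tau_\pm=0$.

\section{The evolution operator modulo compact operators}\label{sec:U}

Let $\chi^>_t$ and $\chi^<_t$ be the flows on $T^*\Sigma\setminus0$, starting at time $0$, of the Hamiltonians $N|\xi|_t$ and $-N|\xi|_t$. They descend to $S^*\Sigma$, and the graphs of their base curves are the lightlike geodesics of $X$. Define the symbols
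\begin{equation}\label{eq:M}
M^\gtrless_t(\xi)=\bigg(\frac{|\chi_t^\gtrless\xi|_t}{|\xi|_0}\bigg)^{s-\frac12}\cdot\big(\text{$\nabla$-parallel transport along this geodesic up to time $t$}\big)
\end{equation}
on $E_0^\gtrless$, and extend them by zero on $E_0^\lessgtr$.

Let $H$ be the space of square integrable half-densities on $\Sigma$. We embed $E\subset\Sigma\times\C^d$ and extend operators on $E$ by zero on $E^\perp$. Choose a smooth family $J_t$ of invertible pseudodifferential operators with scalar principal symbol $|\xi|_t^s\,\mathrm{dA}_t^{1/2}$. At time $t$ we identify $H^s$ with a subspace of $H^d$ by means of $J_t$. In particular, $U_t$ now stands for $J_tU_tJ_0^{-1}$. The symbols $q_\pm$ are not affected. We have $\partial_tU_t=-\rmi\mathcal A_tU_t$ with a pseudodifferential operator $\mathcal A_t$ whose principal symbol is $Na_t$.

Let $\Lambda_t$ be a smooth family of selfadjoint scalar operators on half-densities with principal symbol $N|\xi|_t$ and vanishing subprincipal symbol. Define unitary operators by $\partial_tW_t^\gtrless=\mp\rmi\Lambda_tW^\gtrless_t$ and $W_0^\gtrless=1$. They are Fourier integral operators associated with $\chi_t^\gtrless$ and act componentwise on $H^d$.

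The bounded families $(F_t)_{t\in[0,1]}$ of operators for which $F_t$ and $F_t^*$ are strongly continuous form a $C^*$-algebra $\mathfrak M$. The norm continuous families of compact operators form a closed ideal $\mathfrak K$. We write $\equiv$ for equality modulo $\mathfrak K$, or modulo compact operators when $t$ is fixed. Every continuous symbol on $S^*\Sigma$ has a quantization, unique up to $\equiv$, for which we use the same letter. Egorov's theorem \cite[Ch.~VIII]{Ta} says $f_t\,W_t^\gtrless\equiv W_t^\gtrless(f_t\circ\chi_t^\gtrless)$ for continuous families of symbols $f_t$.

\begin{prop}\label{prop:U}
The symbol $M_t^\gtrless$ maps the fiber of $E_0^\gtrless$ at $y$ isomorphically onto the fiber of $E_t^\gtrless$ at $\chi_t^\gtrless y$, and
\begin{equation}\label{eq:U}
U_t\equiv W_t^>M_t^>+W_t^<M_t^< .
\end{equation}
Moreover, $p_\ge(A_+)U_1-U_1p_\ge(A_-)$ gains one derivative on all Sobolev spaces.
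\end{prop}

\begin{proof}
We first decouple the two frequencies in the usual way. Consider the derivation $\delta F=\partial_tF+\rmi[\mathcal A,F]$. Let $\Pi_t$ have as its principal symbol the projection $\pi$ onto $E_t^>$ along $E_t^<$. After replacing $\Pi$ by $3\Pi^2-2\Pi^3$, the operator $\Pi^2-\Pi$ has order $-2$. Then $\delta\Pi$ has order $0$ and $\delta(\Pi^2-\Pi)$ has order $-1$. So the symbol $\varrho$ of $\delta\Pi$ satisfies $\varrho=\varrho\pi+\pi\varrho$, which means that it anticommutes with $a_t$. Add to $\Pi$ an operator of order $-1$ with symbol $\frac\rmi2(Na_t)^{-1}\varrho$. Now $\delta\Pi$ has order $-1$, and $\Pi^2-\Pi$ still has order $-2$. Integrating $\partial_t(U^{-1}\Pi U)=U^{-1}(\delta\Pi)U$ proves the last assertion, because $p_\ge(A_-)-\Pi_0$ and $p_\geq(A_+)-\Pi_1$ have order $-1$.

The operator $C=\rmi(\Lambda-\mathcal A)\Pi$ has order $0$ and $C\equiv C\Pi$. Let $c$ be its symbol. For $F=(W^>)^{-1}\Pi U$ we find
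$$
\partial_tF=(W^>)^{-1}(C+\delta\Pi)U\equiv(c\circ\chi^>)F .
$$
By variation of constants, $\Pi_tU_t\equiv W_t^>m_t$, where the symbol $m_t$ solves $\partial_tm=(c\circ\chi^>)m$ with $m_0=\pi|_{t=0}$.

We have to show $m_t=M_t^>$. Both solve linear ordinary differential equations along the trajectories of $\chi^>$. It therefore suffices to compare their solution operators on $E^>$ over short intervals $[t',t]$, and the argument above applies with initial time $t'$ as well. Choose a real local solution $\phi$ of $\partial_t\phi+N|d_\Sigma\phi|_t=0$ such that the graph of $d_\Sigma\phi$ contains the given piece of trajectory. Geometric optics for characteristics of constant multiplicity \cite[Ch.~5]{Ra} yields
$$
u_\mu=e^{\rmi\mu\phi}(v+\mu^{-1}v_1+\dots),\qquad \dirac_Lu_\mu=O(\mu^{-\infty})\quad(\mu\to\infty),
$$
where $v$ takes values in $E^>(d_\Sigma\phi)$ and can be prescribed, with small support, at time $t'$. Applying $\dirac_R$ gives $2\nabla_{\grad\phi}v+\dive(\grad\phi)v=0$. Hence $v=fw$, where $w$ is parallel along the rays and $f>0$ solves $\dive(f^2\grad\phi)=0$. The flux density of $f^2\grad\phi$ through the slices is $f^2|d_\Sigma\phi|_t\dA_t$, up to sign. So the half-density $\psi_t=f|d_\Sigma\phi|_t^{1/2}\,\mathrm{dA}_t^{1/2}$ is invariant under the flow along the rays. This invariance is the transport equation of $\partial_t+\rmi\Lambda$, since the subprincipal symbol vanishes. Now
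$$
\mu^{-s}J_tu_\mu(t)=e^{\rmi\mu\phi}\,|d_\Sigma\phi|_t^{s-1/2}\,w\,\psi_t+O(\mu^{-1}).
$$
These sections tend weakly to zero, so compact operators do not contribute in the limit. Inserting them into $\Pi U\equiv W^>m$ shows that $m$ carries the value of $|d_\Sigma\phi|^{s-1/2}w$ at time $t'$ to its value at time $t$ on the same ray. This is \eqref{eq:M}. We also see that parallel transport preserves $E^>$.

The same argument with $1-\Pi$ and $-\Lambda$ gives the second term in \eqref{eq:U}.
\end{proof}

\section{Fredholm boundary conditions}\label{sec:Fredholm}

\subsection{The zigzag map}
Define a diffeomorphism $\rho$ of $Y$, a splitting $E=\OO\oplus\II$ into outgoing and incoming polarizations, and isomorphisms $M_y\colon\OO_y\to\II_{\rho y}$ by
$$
\begin{array}{lllll}
\text{on }Y_-:\quad&\rho=\chi_1^>,&\OO=E_0^>,&\II=E_0^<,&M_y=M_1^>(y),\\[2pt]
\text{on }Y_+:&\rho=(\chi_1^<)^{-1},&\OO=E_1^<,&\II=E_1^>,&M_y=M_1^<(\rho y)^{-1}.
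\end{array}
$$
The map $\rho$ interchanges $Y_-$ and $Y_+$. Its orbits are the broken light rays which keep their tangential momentum at each reflection. Let $Y_k$ be the interior of the fixed point set of $\rho^k$ and put
$$
Y_\per=\bigcup_{k\ge1}Y_k,\qquad Y_\infty=Y\setminus Y_\per .
$$

\begin{lemma}\label{lem:generic}
For all but countably many $t\in(0,1]$, the spacetime $[0,t]\times\Sigma$ has $Y_\per=\emptyset$.
\end{lemma}

\begin{proof}
For this spacetime $\rho^2|_{Y_-}$ is $\kappa_t=(\chi_t^<)^{-1}\chi_t^>$. The isotopy $\kappa_t$ has the Hamiltonian $2(N|\xi|_t)\circ\chi_t^<$. The Hamiltonian of $\kappa_t^k$ is a sum of $k$ pullbacks of this function, so it is positive and homogeneous of degree one. By Euler's identity the base point of $\kappa_t^k(y)$ moves with nonzero velocity. Thus, for fixed $y$ and $k$, the set of $t$ with $\kappa_t^k(y)=y$ is discrete. Let $y$ run through a countable dense set.
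\end{proof}

On $H\oplus H=L^2(\partial X)$ consider the unitary operator
$$
T=\begin{pmatrix}0&(W_1^<)^{-1}\\ W_1^>&0\end{pmatrix},\qquad TfT^{-1}\equiv f\circ\rho^{-1}\quad\text{for }f\in C(Y).
$$
A homogeneous canonical transformation preserves the Liouville form. If it induces the identity on an open subset of the cosphere bundle, it is therefore the identity over that set. Hence $fT^k$ is pseudodifferential for $f\in C_c^\infty(Y_k)$. As $T$ is unitary, there is a smooth $\rho$-invariant function $\varphi_k\colon Y_k\to S^1$ with
\begin{equation}\label{eq:Maslov}
fT^k\equiv f\varphi_k\qquad\text{for all }f\in C_c(Y_k).
\end{equation}
This phase factor depends neither on $\dirac$ nor on $B$. For $y\in Y_\per$ let $k(y)$ be the least $k$ with $y\in Y_k$, and put $\varphi(y)=\varphi_{k(y)}(y)$.

\subsection{Dichotomies}
Along the orbit of $y\in Y$ the boundary condition imposes the recursion
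\begin{equation}\label{eq:rec}
Mw_{j-1}+w_j\in b_{\rho^jy},\qquad w_j\in\OO_{\rho^jy}.
\end{equation}
It need not be solvable for $w_j$ or for $w_{j-1}$, so we phrase hyperbolicity in terms of $b$.

\begin{definition}\label{def:dich}
Let $Z\subset Y$ be closed and $\rho$-invariant. We say that $B$ has an \emph{(exponential) dichotomy} over $Z$ if there are a continuous splitting $\OO|_Z=\OO^\st\oplus\OO^\un$ and continuous bundle maps $R_y\colon\OO^\st_y\to\OO^\st_{\rho y}$ and $R'_y\colon\OO^\un_{\rho y}\to\OO^\un_y$ such that
\begin{equation}\label{eq:dich}
b_{\rho y}=\{M_yv+R_yv\mid v\in\OO^\st_y\}\oplus\{M_yR_y'w+w\mid w\in\OO^\un_{\rho y}\}
\end{equation}
and such that $\|R_{\rho^{k-1}y}\cdots R_y\|$ and $\|R'_y\cdots R'_{\rho^{k-1}y}\|$ decay exponentially in $k$, uniformly in $y\in Z$.

We call $B$ \emph{nonresonant} at $y\in Y_\per$ if, with $k=k(y)$ and $w_{-1}:=\varphi(y)w_{k-1}$, the map
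$$
\bigoplus_{j=0}^{k-1}\OO_{\rho^jy}\to\bigoplus_{j=0}^{k-1}(E/b)_{\rho^jy},\qquad (w_j)_j\mapsto(Mw_{j-1}+w_j)_j,
$$
is bijective.
\end{definition}

Given a dichotomy, \eqref{eq:rec} becomes $w^\st_j=Rw^\st_{j-1}$ and $w^\un_{j-1}=R'w^\un_j$. Hence $\OO_y^\st$ consists of those $w_0$ which extend to a bounded solution for $j\ge0$, and $\OO_y^\un$ of those which do so for $j\le0$. In particular, the splitting is unique. We put
\begin{equation}\label{eq:b0}
b^0=M\OO^\st\oplus\OO^\un,\qquad\CC=\OO^\st\oplus M\OO^\un .
\end{equation}
Then $E=b^0\oplus\CC$, and $b$ is the graph of a map $b^0\to\CC$. So $q\colon\CC\to\rg q$ is an isomorphism.

The APS condition has $b=\II$. It has a dichotomy over $Y$ for every $s$, with $\OO^\un=0$ and $R=0$.

\subsection{The criterion}
We work in matrices over the crossed product $\mathfrak B_Z=C(Z)\rtimes_\rho\Z$, whose generating unitary is also called $T$. See the appendix for the terminology. Consider the element
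$$
\mathbf f=q\,(1+TM)\quad\text{from }\OO\text{ to }\rg q .
$$

\begin{lemma}\label{lem:pencil}
The element $\mathbf f$ is invertible over $\mathfrak B_Z$ if and only if $B$ has a dichotomy over $Z$.
\end{lemma}

\begin{proof}
For bundle maps $R$ and $R'$ as in Definition~\ref{def:dich} we have
$$
\|(TR)^k\|=\sup_y\|R_{\rho^{k-1}y}\cdots R_y\|,\qquad\|(R'T^{-1})^k\|=\sup_y\|R'_y\cdots R'_{\rho^{k-1}y}\|.
$$
So exponential decay means that $TR$ and $R'T^{-1}$ have spectral radius less than one.

Suppose there is a dichotomy, with projections $o^\st$ and $o^\un$ of $\OO$. Then
\begin{equation}\label{eq:flambda}
\mathbf f_\lambda=q\big((1-\lambda TR)\,o^\st+TM(1-\lambda R'T^{-1})\,o^\un\big)
\end{equation}
is invertible for $\lambda\in[0,1]$, because the bracket is invertible from $\OO$ to $\CC$. By \eqref{eq:dich} we have $\mathbf f_1=\mathbf f$.

Conversely, let $\mathbf f$ be invertible. Write $\mathbf f=x_0+x_1$ with $x_0=q|_\OO$ and $x_1=qTM$. The gauge automorphisms $\gamma_z$ show that $x_0+zx_1=\gamma_z(\mathbf f)$ is invertible for $|z|=1$. We apply the spectral decomposition theorem for operator pencils \cite[Thm.~IV.1.1]{GGK} to left multiplication by $x_0+zx_1$. It states that
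$$
\Pi=\frac1{2\pi\rmi}\oint_{|z|=1}(x_0+zx_1)^{-1}x_1\,dz,\qquad\Pi'=\frac1{2\pi\rmi}\oint_{|z|=1}x_1(x_0+zx_1)^{-1}dz
$$
are projections with $x_j\Pi=\Pi'x_j$, that the pencil is invertible from $\ker\Pi$ to $\ker\Pi'$ for $|z|\le1$, and that both $x_1$ and the pencil for $|z|\ge1$ are invertible from $\rg\Pi$ to $\rg\Pi'$.

Now $\Pi$ and $\Pi'$ are the averages of $\gamma_z(\mathbf f^{-1}x_1)$ and $\gamma_z(x_1\mathbf f^{-1})$ over the circle. They are gauge invariant and hence are continuous endomorphisms of the bundles $\OO$ and $\rg q$. Put $\OO^\st=\ker\Pi$ and $\OO^\un=\rg\Pi$. On $\OO^\st$ the element $x_0^{-1}x_1$ has gauge degree $1$ and spectral radius less than one. We write it as $-TR$. On $\OO^\un$ the element $x_1^{-1}x_0$ has degree $-1$ and spectral radius less than one. We write it as $-R'T^{-1}$. These definitions say that $q_{\rho y}(M_y+R_y)=0$ on $\OO^\st_y$ and $q_{\rho y}(1+M_yR'_y)=0$ on $\OO^\un_{\rho y}$. So the right-hand side of \eqref{eq:dich} lies in $b$. It equals $b$ because $q$ maps its complement $\OO^\st\oplus M\OO^\un$ isomorphically onto $\ker\Pi'\oplus\rg\Pi'$.
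\end{proof}

\begin{theorem}\label{thm:Fredholm}
Let $B$ be a pseudolocal boundary condition. Then $\dirac_B$ is Fredholm if and only if $B$ has a dichotomy over $Y_\infty$ and is nonresonant at every point of $Y_\per$. A dichotomy over $Y$ is always sufficient, and it is necessary if $Y_\per=\emptyset$.
\end{theorem}

\begin{proof}
Let $\Theta u=(M_0^>u,\,W_1^<M_1^<u)$ be the outgoing part of the boundary values. Note that $M_0^>$ is the projection onto $E_0^>$. By \eqref{eq:U} and Egorov's theorem,
\begin{equation}\label{eq:Theta}
(1+TM)\Theta\equiv(1,U_1),\qquad\text{hence}\qquad\Phi\equiv\mathbf f\,\Theta .
\end{equation}
Modulo compact operators, $\Theta$ is invertible from $E$ to $\OO$. Its inverse is the first component of $1+TM$. By Lemma~\ref{lem:red}, $\dirac_B$ is thus Fredholm if and only if the image of $\mathbf f$ is invertible over the Calkin algebra. In view of \eqref{eq:Maslov}, Proposition~\ref{prop:cross} applies. It shows that this is equivalent to invertibility of $\mathbf f$ over $\mathfrak B_{Y_\infty}$ together with invertibility of $\pi_y(\mathbf f)$ for all $y\in Y_\per$. The first condition is a dichotomy over $Y_\infty$ by Lemma~\ref{lem:pencil}, and the second is nonresonance by definition. A dichotomy over $Y$ makes $\mathbf f$ invertible already over $\mathfrak B_Y$.
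\end{proof}

\section{Transgression}\label{sec:trans}

\subsection{Variation of the index density}
\begin{prop}\label{prop:trans}
Let $n=2m$ and let $\dirac=\dirac_\lambda$ be a smooth family of operators of the form \eqref{eq:split}, where all data may depend on $\lambda$. With $\dot\dirac=\partial_\lambda\dirac$ and $\vartheta=-c_m\str\big(\slashed n\,V_m'(\dirac^2;\dot\dirac)\big)\dA$ we have
$$
\frac d{d\lambda}\int_X\alpha(\dirac_\lambda)=\int_{\Sigma_+}\vartheta-\int_{\Sigma_-}\vartheta .
$$
\end{prop}

\begin{proof}
Since $N\sigma_\dirac(dt)=-\slashed n$, the claim follows by integration from the local identity
\begin{equation}\label{eq:local}
\partial_\lambda\big(\rmi\str V_m(\dirac^2)\,N\sqrt{\det h}\big)=\sum_{j=1}^n\partial_j\Big(\str\big(\sigma_\dirac(dx^j)V_m'(\dirac^2;\dot\dirac)\big)N\sqrt{\det h}\Big)
\end{equation}
in coordinates with $x^1=t$. Replace $N$ by $cN$ in \eqref{eq:split}, where $c\in\C\setminus\{0\}$. By (H1), both sides of \eqref{eq:local} become Laurent polynomials in $c$. It thus suffices to prove \eqref{eq:local} for imaginary $c$. Then $\dirac^2$ is of Laplace type for the Riemannian metric $|c|^2N^2dt^2+h_t$. By continuity we need only consider interior points. Composing the data with a map $S^1\to[0,1]$ which is an isometry near a preimage of the time in question, we may assume that we are on the closed manifold $S^1\times\Sigma$.

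There the heat kernel and its expansion exist without any selfadjointness assumption and can be differentiated with respect to parameters \cite[Ch.~2]{BGV}. For $u>0$ consider the odd smoothing operator
$$
F=\frac d{d\varepsilon}\Big|_{\varepsilon=0}e^{-u(\dirac^2+\varepsilon\dot\dirac)}=-\int_0^ue^{-v\dirac^2}\dot\dirac\,e^{-(u-v)\dirac^2}dv .
$$
Duhamel's formula gives $\partial_\lambda e^{-u\dirac^2}=\dirac F+F\dirac$. For a test function $f$ we get
$$
\partial_\lambda\Str(fe^{-u\dirac^2})=\Str(f\dirac F)-\Str(\dirac fF)=\rmi\Str(\sigma_\dirac(df)F).
$$
The constant terms of the expansions for $u\searrow0$ yield
$$
\partial_\lambda\int f\str V_m(\dirac^2)\dV=\rmi\int\str\big(\sigma_\dirac(df)V_m'(\dirac^2;\dot\dirac)\big)\dV.
$$
Multiplying by $\rmi$ and integrating by parts proves \eqref{eq:local}.
\end{proof}

\subsection{The product case}
Let $A(t)$, $t\in[0,1]$, be a smooth family of Dirac-type operators on $\Sigma$ for a family of metrics. Let $\omega(t)$ be $\pi^{-1/2}$ times the coefficient of $u^{-1/2}$ in the expansion
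\begin{align*}
\Tr(\dot Ae^{-uA^2})&=-u^{-1}\tfrac d{d\varepsilon}\big|_{\varepsilon=0}\Tr e^{-u(A^2+\varepsilon\dot A)}\\
&\sim-(4\pi u)^{-\frac{n-1}2}\sum_k\frac{u^{k-1}}{k!}\int_\Sigma\tr V_k'(A^2;\dot A)\dA .
\end{align*}
Thus $\omega=0$ for odd $n$, and $\omega=-2c_m\int_\Sigma\tr V'_m(A^2;\dot A)\dA$ for $n=2m$.

\begin{lemma}\label{lem:product}
If $n=2m$ and $\dirac_\lambda$ has product structure near $\Sigma_+$ with $A_L=A_R=A(\lambda)$, then $\int_{\Sigma_+}\vartheta=\omega(\lambda)$.
\end{lemma}

\begin{proof}
With $\mathsf s=\left(\begin{smallmatrix}0&-\rmi\\ \rmi&0\end{smallmatrix}\right)$ we have $\dirac^2+\varepsilon\dot\dirac=\partial_t^2+A^2+\varepsilon\dot A\,\mathsf s$. Diagonalizing the involution $\mathsf s$ and using (H2) gives $V_m'(\dirac^2;\dot\dirac)=V_m'(A^2;\dot A)\,\mathsf s$. Since $\slashed n\,\mathsf s=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, we obtain $\vartheta=-2c_m\tr V_m'(A^2;\dot A)\dA$.
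\end{proof}

\subsection{Variation of the $\xi$-invariant}
The next lemma adapts the relation between spectral flow and $\eta$-invariant from \cite[Part~III]{APS} to nonselfadjoint operators.

\begin{lemma}\label{lem:sf}
Let $k_t$ be a continuous family of bundle isomorphisms over $S^*\Sigma$ from the negative eigenbundle of $\sigma_{A(0)}$ to that of $\sigma_{A(t)}$, with $k_0=1$. Let $\nu(t)$ be the index of
$$
p_<(A(t))\,k_t\colon\rg p_<(A(0))\to\rg p_<(A(t)).
$$
Then $\nu(1)=\bxi(A(1))-\bxi(A(0))+\int_0^1\omega(t)\,dt$.
\end{lemma}

\begin{proof}
Keep the domain fixed. Changing the ray for $A(t)$ moves finitely many generalized eigenspaces between $p_<$ and $p_\ge$. This changes $\nu(t)$ and $\bxi(A(t))$ by the same integer. So $\nu(t)-\bxi(A(t))$ does not depend on the ray, and we use rays close to the negative axis. Since $\nu(0)=0$, it suffices to show that this difference has derivative $\omega$.

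Fix $t_0$ and a large circle about $0$ which misses the spectrum of $A(t_0)$. For $t$ near $t_0$ the Riesz projections $r_t$ for its interior form a smooth family of smoothing operators of finite rank. Put $\hat A=A(1-r_t)+r_t$. If the circle is large enough, the spectrum of $\hat A^2$ lies in the open right half-plane, and $p_<(\hat A(t))$ is norm continuous. Thus the index $\hat\nu$, defined with $\hat A(t)$ in place of $A(t)$, is constant. With $d_t=\dim\rg(r_t\,p_<(A(t)))$ we have
$$
\nu(t)=\hat\nu-d_t,\qquad\bxi(A(t))=\tfrac12\eta(\hat A(t))-d_t .
$$
For large $\mathrm{Re}\,z$, differentiation under the trace and the Mellin transform give
\begin{align*}
\partial_t\Tr\big(\hat A(\hat A^2)^{-\frac{z+1}2}\big)&=-z\Tr\big((\partial_t\hat A)(\hat A^2)^{-\frac{z+1}2}\big)\\
&=-\frac z{\Gamma(\frac{z+1}2)}\int_0^\infty u^{\frac{z-1}2}\Tr\big((\partial_t\hat A)e^{-u\hat A^2}\big)\,du .
\end{align*}
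The last trace differs from $\Tr(\dot Ae^{-uA^2})$ by a function which is smooth up to $u=0$. Hence the integral has a simple pole at $z=0$ with residue $2\sqrt\pi\,\omega$, and $\partial_t\eta(\hat A)=-2\omega$.
\end{proof}

\section{The index theorem}\label{sec:index}

\subsection{General boundary conditions}
Let $B$ have a dichotomy over $Y$, and recall \eqref{eq:b0}. Over $Y_-$ let $e_0$ be the projection onto $G_0=b^0$ along $\CC$. It preserves $E_0^>$ and $E_0^<$. Transporting its two parts by $M_t^>$ and $M_t^<$ gives a continuous family of projections $e_t$ over $S^*\Sigma$. Let $G_t$ be their ranges. By construction $e_1$ is the projection onto $\CC$ along $b^0$ over $Y_+$, and \eqref{eq:U} implies
\begin{equation}\label{eq:et}
e_tU_t\equiv U_te_0 .
\end{equation}
The $G_t$ form a vector bundle over $[0,1]\times S^*\Sigma$. So there is a continuous family of isomorphisms $k_t\colon G_0\to G_t$ which cover the \emph{identity} of $S^*\Sigma$ and start at $k_0=1$. It is unique up to homotopy. The symbol
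\begin{equation}\label{eq:K}
\big(q_-(1-e_0),\ q_+k_1e_0\big)\colon E\to\rg q_-\oplus\rg q_+
\end{equation}
on $S^*\Sigma$ is invertible. Let $K_B\colon H^s\to\rg Q$ be a pseudodifferential operator whose principal symbol is a close smooth approximation of \eqref{eq:K}. Let $K_B'=K_B'Q$ be a parametrix, so that $1-K_B'K_B$ and $Q-K_BK_B'$ are smoothing.

Fix a positive selfadjoint Laplace-type operator $\Delta$ on $E$. For a pseudodifferential operator $F$ let $\Tr_\Delta F$ be the finite part of $\Tr(F\Delta^{-z})$ at $z=0$, and let $\res F$ be twice its residue. We put $\bxi_\Delta(B_\pm)=\Tr_\Delta(P_\pm-\frac12)$.

\begin{theorem}\label{thm:general}
If $B$ has a dichotomy over $Y$, then $\dirac_B$ is Fredholm and
$$
\ind\dirac_B=\ind K_B=\bxi_\Delta(B_-)+\bxi_\Delta(B_+)-\tfrac12\res\big(K_B'[\log\Delta,K_B]\big).
$$
If $Y_\per=\emptyset$, this applies to every pseudolocal $B$ for which $\dirac_B$ is Fredholm.
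\end{theorem}

\begin{proof}
By \eqref{eq:Theta} and the homotopy \eqref{eq:flambda}, $\dirac_B$ has the index of $\mathbf f_0\Theta$. The operator $(o^\st+TMo^\un)\Theta$ is the $\CC$-component of $(1,U_1)$, so $\mathbf f_0\Theta\equiv(q_-(1-e_0),\,q_+e_1U_1)$. This is the endpoint $t=1$ of the family
$$
\Phi_t=Q\,\big(1-e_0,\ k_1k_t^{-1}e_tU_t\big).
$$
The family is not norm continuous, but it has entries in $\mathfrak M$. Let $j_\pm\colon\rg q_\pm\to\CC$ be the inverse of $q_\pm|_\CC$. By \eqref{eq:et}, the family $(v_-,v_+)\mapsto j_-v_-+U_t^{-1}k_tk_1^{-1}j_+v_+$ inverts $\Phi_t$ modulo $\mathfrak K$. Thus $(\Phi_t)$ has an index in $K_0(\mathfrak K)\cong\Z$, and evaluation at any $t$ maps it to $\ind\Phi_t$. The evaluation maps on $\mathfrak K$ are homotopic, so $\ind\Phi_1=\ind\Phi_0$. The operator $\Phi_0$ has the symbol \eqref{eq:K}. Undoing the identifications $J_0$ and $J_1$ multiplies its second component by a positive function, which does not affect the index. Hence $\ind\dirac_B=\ind K_B$.

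The second equality is the trace defect formula, compare \cite{MN}. Dropping the subscript $B$,
$$
\ind K=\Tr(1-K'K)-\Tr(Q-KK')=\Tr_\Delta1-\Tr_\Delta Q+\big(\Tr_\Delta(KK')-\Tr_\Delta(K'K)\big).
$$
The first two terms add up to $\bxi_\Delta(B_-)+\bxi_\Delta(B_+)$. The bracket is the finite part of $\Tr\big(K'(\Delta^{-z}K\Delta^z-K)\Delta^{-z}\big)$. Here $\Delta^{-z}K\Delta^z-K$ is a holomorphic family of order zero which vanishes at $z=0$ and has derivative $-[\log\Delta,K]$ there. This gives the residue term. The last sentence of the theorem follows from Theorem~\ref{thm:Fredholm}.
\end{proof}

\subsection{APS boundary conditions}
\begin{theorem}\label{thm:APS}
Let $\dirac$ be any odd Dirac-type operator on $X$ and let $A_\pm$ be any adapted boundary operators. Under APS conditions $\dirac_L$ is Fredholm, on every $FE^s$ as well as on smooth sections, with index
$$
\ind\dirac_\APS=\bxi(A_+)-\bxi(A_-)+\int_X\alpha(\dirac)+\int_{\Sigma_+}\tau_+-\int_{\Sigma_-}\tau_- .
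$$
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} applies for every $s$, with $G_t=E_t^<$. It gives
\begin{equation}\label{eq:APSK}
\ind\dirac_\APS=\ind\big(p_<(A_+)k_1\colon\rg p_<(A_-)\to\rg p_<(A_+)\big).
\end{equation}
By the last assertion of Proposition~\ref{prop:U}, the map $(v_-,v_+)\mapsto v_-+p_<(A_-)U_1^{-1}v_+$ inverts $\Phi$ up to operators which gain one derivative. Hence $u$ is smooth whenever $\Phi u$ is. Since smooth sections are dense in $\rg Q$, the kernel and cokernel of $\Phi$ on smooth sections agree with those on $H^s$. Lemma~\ref{lem:red} transfers this to $\dirac_L$.

To evaluate \eqref{eq:APSK}, choose a cutoff function $0\le\psi(r)\le1$ which equals $1$ near $r=0$ and is supported in the collars where $N=1$. Replace $\lambda$ by $1-(1-\lambda)\psi(r)$ in \eqref{eq:path}. This defines a family $\dirac_\lambda$ on all of $X$ with $\dirac_1=\dirac$ which agrees with $\dirac_{\pm,\lambda}$ near $\Sigma_\pm$. Let $A(t)$ be the operator $A_L(t)$ belonging to $\dirac_0$. It equals $A_-$ near $t=0$ and $A_+$ near $t=1$. Its principal symbol is $a_{\theta(t)}$ for a smooth map $\theta\colon[0,1]\to[0,1]$ fixing the endpoints. Lemma~\ref{lem:sf}, applied with $k_{\theta(t)}$, yields
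\begin{equation}\label{eq:step1}
\ind\dirac_\APS=\bxi(A_+)-\bxi(A_-)+\int_0^1\omega(t)\,dt .
\end{equation}
For odd $n$ we are done because $\omega=0$. Let $n$ be even. Proposition~\ref{prop:trans} and \eqref{eq:tau} give
\begin{equation}\label{eq:step2}
\int_X\alpha(\dirac_0)=\int_X\alpha(\dirac)+\int_{\Sigma_+}\tau_+-\int_{\Sigma_-}\tau_- .
\end{equation}
Starting from $\dirac_0$, deform $N$ linearly to $1$ and $A_R$ linearly to $A$. Nothing changes near $\partial X$, so $\int_X\alpha$ is unchanged by Proposition~\ref{prop:trans}. Next choose a smooth $\beta\colon[0,1]\to[0,1]$ which is $0$ near $0$ and $1$ near $1$ and satisfies $A\circ\beta=A$. Consider the operators with $N=1$ and $A_L(t)=A_R(t)=A(\lambda\beta(t))$, the metric being determined by the symbol. For $\lambda=1$ this is the operator just obtained. For $\lambda=0$ we have $\dirac_R\dirac_L=\dirac_L\dirac_R$, so $\alpha=0$. The family is constant near $\Sigma_-$, and near $\Sigma_+$ it has product structure with operator $A(\lambda)$. Proposition~\ref{prop:trans} and Lemma~\ref{lem:product} show that
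$$
\int_X\alpha(\dirac_0)=\int_0^1\omega(\lambda)\,d\lambda .
$$
Together with \eqref{eq:step1} and \eqref{eq:step2} this is the assertion.
\end{proof}

\subsection{Consequences and examples}
There are four standard boundary conditions $B^0=\rg P^0$. The APS condition has $\OO^\un=0$, and we put $\epsilon=1$. The complementary condition has $\OO^\un=\OO$, and we put $\epsilon=-1$. The two Cauchy problems have $\OO^\un=0$ over one of $Y_\pm$ and $\OO^\un=\OO$ over the other, and we put $\epsilon=0$. We refer to these four patterns of $\OO^\un$ as the Feynman, anti-Feynman, retarded, and advanced \emph{type}.

\begin{corollary}\label{cor:four}
If $B$ has a dichotomy over $Y$ of the same type as the standard condition $B^0$, then
$$
\ind\dirac_B=\epsilon\Big(\bxi(A_+)-\bxi(A_-)+\int_X\alpha(\dirac)+\int_{\Sigma_+}\tau_+-\int_{\Sigma_-}\tau_-\Big)+\ind(P^0\colon B\to B^0).
$$
If $n\ge3$, $\Sigma$ is connected, $\SS_L$ has rank two, and $Y_\per=\emptyset$, then every Fredholm pseudolocal condition is of one of the four types.
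\end{corollary}

\begin{proof}
The conditions $B$ and $B^0$ have the same $e_t$ and $k_t$, and the symbol of $1-P^0$ is the identity on $\CC$. Hence $QK_{B^0}$ has the symbol \eqref{eq:K} of $B$, and
$$
\ind K_B=\ind K_{B^0}+\ind(Q\colon\ker P^0\to\rg Q).
$$
The last operator has the same kernel and cokernel as $P^0\colon B\to B^0$, namely $B\cap\ker P^0$ and the quotient by $B+\ker P^0$. The Cauchy problems have index zero. The indices for the APS condition and its complement add up to zero, since they are the indices of the diagonal blocks of the invertible operator $U_1$, whose off-diagonal blocks are compact. Now use Theorem~\ref{thm:APS}.

Under the additional assumptions $Y_\pm$ are connected and $\OO$ is a line bundle. So $\OO^\un$ is $0$ or $\OO$ over each of $Y_\pm$.
\end{proof}

\begin{corollary}\label{cor:local}
Let $n$ be even. A local boundary condition with a dichotomy over $Y$ has index zero. In particular, if $Y_\per=\emptyset$, then every local Fredholm boundary condition has index zero.
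\end{corollary}

\begin{proof}
Let $\iota(\xi)=-\xi$. Then $\OO_{\iota y}=\II_y$, $\iota\rho=\rho^{-1}\iota$, and $M_{\iota\rho y}=M_y^{-1}$. By locality $b_{\iota y}=b_y$. If $(w_j)$ solves \eqref{eq:rec} along the orbit of $y$, then $(Mw_{-j-1})$ solves it along the orbit of $\iota y$. The description of the splitting by bounded solutions gives $\OO^\un_y=(M\OO^\st)_{\iota y}$ and $\OO^\st_y=(M\OO^\un)_{\iota y}$. Hence $e_0$ is $\iota$-invariant, and so is $e_t$ because $\chi_t^<=\iota\chi_t^>\iota$. We can therefore choose $k_t$, and with it the symbol \eqref{eq:K}, to be $\iota$-invariant. This symbol acts between bundles pulled back from $\Sigma$. In the Atiyah-Singer formula for $\ind K_B$ the class integrated over $T^*\Sigma$ is then $\iota$-invariant, while $\iota$ reverses the orientation since $\dim\Sigma$ is odd. So the index vanishes, as in \cite[Prop.~9.2]{AS}.
\end{proof}

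In the following examples $X=[0,1]\times\R/\ell\Z$ with $g=-dt^2+dx^2$, $A_R=A_L$, and $s=0$.

\begin{example}\label{ex:circle}
Let $\ell=2\pi$, $A_L=-\rmi\partial_x+w(t)$, and $A_\pm=-\rmi\partial_x+w_\pm$ with $w_\pm\in\R$. Then $\dirac_R\dirac_L=\partial_t^2+A_L^2+\rmi\dot w$, so $V_1(\dirac_R\dirac_L)=-\rmi\dot w$. Similarly $V_1(\dirac_L\dirac_R)=\rmi\dot w$. We find
$$
\alpha=\frac{\dot w}{2\pi}\,dt\,dx,\qquad\tau_+=\frac{w_+-w(1)}{2\pi}\,dx,\qquad\tau_-=\frac{w_--w(0)}{2\pi}\,dx ,
$$
and $\bxi(A_\pm)=\frac12-w_\pm+\lfloor w_\pm\rfloor$. Theorem~\ref{thm:APS} gives the index $\lfloor w_+\rfloor-\lfloor w_-\rfloor$, in agreement with a count of Fourier modes. Both the boundary terms and the factor $\rmi$ in \eqref{eq:alpha} are needed for this.
\end{example}

\begin{example}
Let $E$ be trivial of rank two and $\dirac_L=\partial_t+\mathrm{diag}(\partial_x-\mu,-\partial_x+\mu)$ with $\mu\in\R$. Impose $u_2=u_1$ on $\Sigma_-$ and $u_2=\Gamma u_1$ on $\Sigma_+$, where $\Gamma$ is pseudodifferential of order zero. If $L$ denotes translation by $1$, the problem reduces to the operator $e^\mu\Gamma L-e^{-\mu}L^{-1}$ on $L^2(\R/\ell\Z)$.

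Let $\ell=2\pi$ and let $\Gamma$ map $e^{\rmi kx}$ to $e^{\rmi(k+1)x}$ for $k\ge0$ and fix it for $k<0$. This is an isometry of index $-1$. The problem is Fredholm for $\mu\neq0$, with index $-1$ for $\mu>0$ and $0$ for $\mu<0$. So the index is not determined by the principal symbol of $\dirac$ and the boundary condition.

Now let $\ell=2$, $\mu=0$, and $\Gamma=-1$. Then $Y_\per=Y$, and the operator $-2L$ is invertible. The solutions of \eqref{eq:rec} have constant norm, so there is no dichotomy over $Y$. The separate treatment of $Y_\per$ in Theorem~\ref{thm:Fredholm} is therefore unavoidable.
\end{example}

\appendix
\section{Invertibility in quotients of crossed products}

Let $\rho$ be a diffeomorphism of a closed manifold $Y$, and let $Z\subset Y$ be closed and invariant. The crossed product $\mathfrak B_Z$ is the universal $C^*$-algebra generated by $C(Z)$ and a unitary $T$ with $TfT^{-1}=f\circ\rho^{-1}$. The gauge automorphisms $\gamma_z$, $|z|=1$, fix $C(Z)$ and send $T$ to $zT$. The elements of degree $j$, those with $\gamma_z(x)=z^jx$, are exactly the $T^jf$ with $f\in C(Z)$. For $y\in Z$ the formulas
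\begin{equation}\label{eq:rep}
(fw)_j=f(\rho^jy)w_j,\qquad(Tw)_j=w_{j-1}
\end{equation}
define a representation $\lambda_y$ on $\ell^2(\Z)$, and $\bigoplus_{y\in Z}\lambda_y$ is faithful. For these standard facts see \cite{AL}.

Let $F,F'\subset Y\times\C^d$ be subbundles with orthogonal projections $e,e'$. A $d\times d$-matrix $x=e'xe$ over $\mathfrak B_Y$, or over a unital $C^*$-algebra into which $\mathfrak B_Y$ maps, is called \emph{invertible from $F$ to $F'$} if there is $x'=ex'e'$ with $x'x=e$ and $xx'=e'$. Equivalently, $x^*x+1-e$ and $xx^*+1-e'$ are invertible.

Define $Y_k$, $Y_\per$, $Y_\infty$, and $k(y)$ as in Section~\ref{sec:Fredholm}. Let $\varpi$ be a unital $*$-homomorphism from $\mathfrak B_Y$ to a $C^*$-algebra which is injective on $C(Y)$. Assume that there are continuous $\rho$-invariant functions $\varphi_k\colon Y_k\to S^1$ with $\varpi(fT^k)=\varpi(f\varphi_k)$ for $f\in C_c(Y_k)$. For $y\in Y_\per$ and $k=k(y)$ let $\pi_y$ be the $k$-dimensional representation given by \eqref{eq:rep} on the sequences with $w_{j-k}=\varphi_k(y)w_j$. For $Y_\per=\emptyset$ the following is a case of the isomorphism theorem in \cite{AL}.

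\begin{prop}\label{prop:cross}
The element $\varpi(x)$ is invertible from $F$ to $F'$ if and only if the image of $x$ over $\mathfrak B_{Y_\infty}$ and all $\pi_y(x)$, $y\in Y_\per$, are.
\end{prop}

\begin{proof}
Put $\mathfrak A=\varpi(\mathfrak B_Y)$. Invertibility does not depend on the ambient $C^*$-algebra and is detected by irreducible representations. So it suffices to prove two statements.

\emph{The representations $\pi_y$, $y\in Y_\per$, and $\lambda_y$, $y\in Y_\infty$, factor through $\mathfrak A$.}
For any $y\in Y$ extend evaluation at $y$ to a state of $\mathfrak A$, and let $\Omega_y$ be its GNS vector. Then $fT^j\Omega_y=f(\rho^jy)T^j\Omega_y$. Hence the vectors $T^j\Omega_y$ are orthonormal as long as the points $\rho^jy$ are distinct. If $y\in Y_k$ has exact period $k$, then $T^k\Omega_y=\varphi_k(y)\Omega_y$, and the GNS representation is $\pi_y$.

Let $y\in Y_\per$ be arbitrary and $k=k(y)$. On $Y_k$ the map $\rho$ has finite order and preserves some Riemannian metric. For a proper divisor $l$ of $k$, the isometry $\rho^l$ is not the identity near $y$. Its fixed point set is therefore nowhere dense in the component of $Y_k$ containing $y$. Thus $y$ is a limit of points $y'\in Y_k$ of exact period $k$, and $\|\pi_y(x)\|=\lim\|\pi_{y'}(x)\|\le\|\varpi(x)\|$.

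Let $y\in Y_\infty$. For every $l$, each neighborhood of $y$ contains a point not fixed by $\rho^{l!}$. So $y$ is a limit of points $y'$ whose periods are infinite or tend to infinity. For a finite sum $x=\sum f_jT^j$ and a finitely supported $w\in\ell^2(\Z)$ we get
$$
\|\lambda_y(x)w\|=\lim_{y'\to y}\Big\|\varpi(x)\sum_jw_jT^j\Omega_{y'}\Big\|\le\|\varpi(x)\|\,\|w\| .
$$
In particular, $\mathfrak B_Y\to\mathfrak B_{Y_\infty}$ factors through $\mathfrak A$.

\emph{Every irreducible representation $\pi$ of $\mathfrak A$ factors through $\mathfrak B_{Y_\infty}$ or is contained in some $\pi_y$.}
The first alternative holds if $\pi$ vanishes on $C_0(Y_\per)$. Otherwise $\pi$ is nonzero on some $C_0(Y_k)$. The $\rho$-invariant functions in $C_0(Y_k)$ are central. They act by a nonzero character, that is, by evaluation on the orbit of some $y\in Y_k$. The spectral measure of $\pi|_{C(Y)}$ is then supported on this orbit, and $T^{k(y)}$ acts as $\varphi_{k(y)}(y)$. Choose a unit vector $\Omega$ in the spectral subspace of $y$. Then $w\mapsto\sum_{j=0}^{k(y)-1}w_jT^j\Omega$ is a nonzero intertwiner from $\pi_y$ to $\pi$.
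\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} S.~Amar, \emph{Feynman propagators on exponentially decaying perturbations of stationary spacetimes with compact Cauchy surface}, arXiv:2611.04133.

\bibitem{AL} A.~Antonevich and A.~Lebedev, \emph{Functional differential equations. I. $C^*$-theory}, Longman, Harlow, 1994.

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I, III}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69, and \textbf{79} (1976), 71--99.

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. \textbf{87} (1968), 546--604.

\bibitem{BGP} C.~B\"ar, N.~Ginoux, and F.~Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, EMS, Z\"urich, 2007.

\bibitem{BH} C.~B\"ar and S.~Hannes, \emph{Boundary value problems for the Lorentzian Dirac operator}, arXiv:1704.03224.

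\bibitem{BS1} C.~B\"ar and A.~Strohmaier, \emph{An index theorem for Lorentzian manifolds with compact spacelike Cauchy boundary}, Amer. J. Math. \textbf{141} (2019), 1421--1455.

\bibitem{BS2} C.~B\"ar and A.~Strohmaier, \emph{Local index theory for Lorentzian manifolds}, arXiv:2012.01364.

\bibitem{BGV} N.~Berline, E.~Getzler, and M.~Vergne, \emph{Heat kernels and Dirac operators}, Springer, Berlin, 1992.

\bibitem{Bo} A.~V. Boltachev, \emph{On the index of Fredholm boundary value problems with data on the entire boundary for the wave equation} (Russian), abstract, Lomonosov Conference, Moscow, 2021.

\bibitem{Br} M.~Braverman, \emph{An index of strongly Callias operators on Lorentzian manifolds with non-compact boundary}, Math. Z. \textbf{294} (2020), 229--250.

\bibitem{Da} O.~Damaschke, \emph{Atiyah-Singer Dirac operator on spacetimes with non-compact Cauchy hypersurface}, arXiv:2107.08532.

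\bibitem{DR} K.~van den Dungen and L.~Ronge, \emph{The APS-index and the spectral flow}, arXiv:2004.01085.

\bibitem{Gi} P.~B. Gilkey, \emph{On the index of geometrical operators for Riemannian manifolds with boundary}, Adv. Math. \textbf{102} (1993), 129--183.

\bibitem{GGK} I.~Gohberg, S.~Goldberg, and M.~A. Kaashoek, \emph{Classes of linear operators. Vol.~I}, Birkh\"auser, Basel, 1990.

\bibitem{Gr} G.~Grubb, \emph{Heat operator trace expansions and index for general Atiyah-Patodi-Singer boundary problems}, Comm. Partial Differential Equations \textbf{17} (1992), 2031--2077.

\bibitem{IR} O.~Islam and L.~Ronge, \emph{A Lorentzian equivariant index theorem}, arXiv:2602.16547.

\bibitem{MN} R.~B. Melrose and V.~Nistor, \emph{Homology of pseudodifferential operators I. Manifolds with boundary}, arXiv:funct-an/9606005.

\bibitem{Ra} J.~Rauch, \emph{Hyperbolic partial differential equations and geometric optics}, Amer. Math. Soc., Providence, 2012.

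\bibitem{SaS} A.~Savin and E.~Schrohe, \emph{Analytic and algebraic indices of elliptic operators associated with discrete groups of quantized canonical transformations}, arXiv:1812.11550.

\bibitem{Se} R.~T. Seeley, \emph{Topics in pseudo-differential operators}, in: Pseudo-differential operators (C.I.M.E., Stresa, 1968), Cremonese, Rome, 1969, 167--305.

\bibitem{SW} D.~Shen and M.~Wrochna, \emph{An index theorem on asymptotically static spacetimes with compact Cauchy surface}, arXiv:2104.02816.

\bibitem{Ta} M.~E. Taylor, \emph{Pseudodifferential operators}, Princeton Univ. Press, Princeton, 1981.

\end{thebibliography}

\end{document}
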